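\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\begin{document}

\centerline{\Large\bf A short proof of the strong approximation}
\medskip
\centerline{\Large\bf of the random walk on the comb}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}

\medskip\noindent
Cs\'aki, Cs\"org\H o, F\"oldes and R\'ev\'esz approximated the simple
random walk on the 2-dimensional comb by two independent Wiener
processes, the first one run on the local time of the second. We give a
short proof of their theorem, with powers of $\log n$ in place of the
factor $n^\varepsilon$ in the error. The horizontal steps of our walk are
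triggered by a Poisson process that runs on the Wiener local time itself.
As a result, no invariance principle for local time is needed, and the
proof uses only textbook facts.

\section{Introduction and main results}

The 2-dimensional comb ${\mathbb C}^2$ is the graph on ${\mathbb Z}^2$
whose edges are all the vertical unit segments, together with the unit
segments of the $x$-axis. Let ${\bf C}(n)=(C_1(n),C_2(n))$,
$n=0,1,2,\ldots$, be the simple random walk on this graph, started at the
origin. Thus, for each neighbour ${\bf v}$ of the vertex $(x,y)$,
\begin{equation}\label{trans}
{\bf P}({\bf C}(n+1)={\bf v}\mid {\bf C}(n)=(x,y))=
\begin{cases}
1/4 & \text{if } y=0,\\
1/2 & \text{if } y\neq 0.
\end{cases}
\end{equation}

The model goes back at least to Weiss and Havlin \cite{WH}. Its first
component can move only while the second one is at zero, and this brings
local time into its limit theory. For a standard Wiener process $W$ we
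write
\begin{equation}\label{eta}
\eta(0,t)=\lim_{\delta\downarrow 0}\frac1{2\delta}
\int_0^t 1_{\{|W(s)|\leq\delta\}}\,ds,\qquad t\geq 0,
\end{equation}
for its local time at zero, and $\eta_2(0,t)$ denotes that of $W_2$.
Bertacchi \cite{BE} identified the scaling limit of the walk.

\begin{known}\label{A}
Let $W_1,W_2$ be independent standard Wiener processes. As $n\to\infty$,
the linearly interpolated process $(n^{-1/4}C_1(nt),\,n^{-1/2}C_2(nt))$
converges in law, in the locally uniform topology, to
$(W_1(\eta_2(0,t)),\,W_2(t))$.
\end{known}

Cs\'aki, Cs\"org\H o, F\"oldes and R\'ev\'esz \cite[Theorem 1.1]{CCFR}
strengthened this to the following almost sure statement. It is the tool
by which they transfer Strassen, Chung and Hirsch type laws to the walk.

\begin{known}\label{B}
The walk ${\bf C}$ and two independent standard Wiener processes
$W_1,W_2$ can be defined on one probability space in such a way that, for
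every $\varepsilon>0$,
$$
n^{-1/4}|C_1(n)-W_1(\eta_2(0,n))|+n^{-1/2}|C_2(n)-W_2(n)|
=O(n^{-1/8+\varepsilon})\quad a.s.
$$
\end{known}

The proof in \cite{CCFR} inserts a geometric number of horizontal steps
at each zero of a vertical walk. The number of horizontal steps is
compared with the number of completed excursions, this with the local
time of the vertical walk, and this in turn with $\eta_2(0,n)$. The
comparisons call for two-sided bounds on the return times to zero,
estimates for the increments of random walk local time, and the theorem
of R\'ev\'esz \cite{RE} on approximating a walk and its local time
simultaneously. The extensions by Cs\'aki and F\"oldes \cite{CF1,CF2} to
lattices with more horizontal lines also rest on R\'ev\'esz's theorem.
The argument of \cite{CF2} dispenses with return times, using instead
Kesten's law of the iterated logarithm and an exponential inequality for
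geometric sums.

We use none of these results. We start from $W_1$, $W_2$ and an
independent Poisson process $N$, and we {\it define} the number of
horizontal steps up to Wiener time $t$ to be $N(\eta_2(0,t))$. The local
time that $W_2$ collects on its way from $0$ to $\pm1$ is exponential
with mean 1, and so is the waiting time of $N$. On the axis, therefore, a
horizontal and a vertical step are equally likely to come first, and we
obtain exactly the comb walk. The chain of comparisons above is replaced
by the law of the iterated logarithm for $N$. This gives the following
result.

\begin{thm}\label{main}
The walk ${\bf C}$ and two independent standard Wiener processes
$W_1,W_2$ can be defined on one probability space in such a way that,
almost surely as $n\to\infty$,
\begin{align}
C_1(n)-W_1(\eta_2(0,n))&=O(n^{1/8}(\log n)^{7/8}),\label{c1}\\
C_2(n)-W_2(n)&=O(n^{1/4}(\log n)^{3/4}).\label{c2}
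\end{align}
\end{thm}

Theorem \ref{B} follows on dividing \eqref{c1} by $n^{1/4}$ and
\eqref{c2} by $n^{1/2}$. The exponents $1/8$ and $1/4$ are those reached,
up to $\varepsilon$, by the proof in \cite{CCFR}.

The ingredients of the construction are not new. The steps of the comb
walk are drawn from two independent walks in \cite{CCFR,CF1,CF2}.
Skorokhod embedding underlies the related limit theorems of Cherny,
Shiryaev and Yor \cite{CSY}, and summing the local times collected
between embedding times is a standard route to results like that of
\cite{RE}. Exponential clocks on the local time scale appear in It\^o and
McKean \cite{IM}. The fact that Brownian motion on a graph, timed by its
local time at the vertices, is a walk with exponential holding times is
used, for example, by Lupu \cite{LU}. What we have not seen before is the
use of such a clock to prove Theorem \ref{B}.

Section 2 lists the classical facts that we need, with quoted results
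carrying letters. Section 3 contains the construction and the proof.

\section{Preliminaries}

In this section $W$ is a standard Wiener process with local time
\eqref{eta}. We begin with Tanaka's formula (see \cite[Chapter VI]{RY}).

\begin{known}\label{tanaka}
The process $\eta(0,\cdot)$ is continuous and non-decreasing, and it
grows only on the zero set of $W$. Moreover, $B(t)=|W(t)|-\eta(0,t)$ is a
standard Wiener process in the filtration of $W$.
\end{known}

Next comes the simplest case of the Skorokhod embedding, a consequence of
the strong Markov property (see \cite[Sections 2.4 and 5.3]{MP}). Put
$T(0)=0$ and
\begin{equation}\label{emb}
T(k+1)=\inf\{t>T(k):|W(t)-W(T(k))|=1\},\qquad S(k)=W(T(k)).
\end{equation}

\begin{known}\label{skor}
The pieces $\{W(T(k)+t)-S(k);\ 0\leq t\leq T(k+1)-T(k)\}$, $k\geq0$, are
i.i.d. Their durations have mean $1$ and finite variance, and $S$ is a
simple symmetric random walk on ${\mathbb Z}$.
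\end{known}

The superposition and colouring theorems for Poisson processes (see
\cite{KI}) give the following.

\begin{known}\label{poisson}
Two independent Poisson processes of rate $1$ on $(0,\infty)$ have almost
surely no common point. List the points of both in increasing order, and
mark each by the process to which it belongs. Then the marks are
independent fair coin tosses.
\end{known}

Throughout we write
$$
r(t)=(t\log t)^{1/2}.
$$
A weak form of the Hartman--Wintner law of the iterated logarithm
\cite{HW} will suffice.

\begin{known}\label{lil}
Let $R(k)$ be the partial sums of i.i.d.\ positive random variables with
mean $1$ and finite variance, and let $\nu(t)=\max\{k:R(k)\leq t\}$. Then
almost surely $R(k)=k+O(r(k))$ and $\nu(t)=t+O(r(t))$.
\end{known}

Here the second assertion follows from the first, because
$R(\nu(t))\leq t<R(\nu(t)+1)$. The next two facts are also well known,
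but their proofs take only a few lines and we include them. For sharp
results on Wiener increments, see \cite{CR}.

\begin{propo}\label{expo}
The variable $\eta(0,T(1))$ is exponential with mean $1$, and it is
independent of $S(1)$.
\end{propo}

\noindent{\bf Proof.}
For $\theta>0$ let $M(t)=(1+\theta|W(t)|)e^{-\theta\eta(0,t)}$. By
Theorem \ref{tanaka} we have $d|W|=dB+d\eta$ and $|W|\,d\eta=0$, so that
$dM=\theta e^{-\theta\eta}\,dB$. Thus $M$ is a martingale, and it is
bounded up to time $T(1)$. Optional stopping gives
${\bf E}\,e^{-\theta\eta(0,T(1))}=1/(1+\theta)$, which identifies the
law. Replacing $W$ by $-W$ preserves $\eta(0,T(1))$ and reverses the sign
of $S(1)=\pm1$, which proves independence. $\Box$

\begin{propo}\label{incr}
There is an almost surely finite random variable $K$ such that, for all
$s,t\geq0$,
$$
|W(t)-W(s)|+|\eta(0,t)-\eta(0,s)|
\leq K\big((1+|t-s|)\log(2+s+t)\big)^{1/2}.
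$$
\end{propo}

\noindent{\bf Proof.}
For integers $0\leq i<j$ the reflection principle gives
$$
{\bf P}\Big(\max_{i\leq u\leq j}|W(u)-W(i)|>
3\big((j-i)\log(j+1)\big)^{1/2}\Big)\leq 2(j+1)^{-9/2}.
$$
The sum over all pairs $(i,j)$ is finite, so almost surely only finitely
many of these events occur. After replacing 3 by a finite random
constant, none occurs. For $s<t$, the choice $i=\lfloor s\rfloor$,
$j=\lceil t\rceil$ now gives the bound for $W$. The same bound holds for
the Wiener process $B$, and hence for $\eta(0,\cdot)=|W|-B$. $\Box$

\section{Proof of Theorem \ref{main}}

Let $W_1,W_2$ be standard Wiener processes and let $N$ be a Poisson
process of rate 1, the three being independent. Define $T_i,S_i$ from
$W_i$ by \eqref{emb}, and put
$$
H(t)=N(\eta_2(0,t)),\qquad V(t)=\max\{k:T_2(k)\leq t\}.
$$
Consider a particle whose position at time $t$ is
$(S_1(H(t)),S_2(V(t)))$. It makes a horizontal step at each jump of $H$
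and a vertical step at each jump of $V$. We record its successive
positions by setting
$$
\tau_n=\inf\{t\geq 0:H(t)+V(t)\geq n\},\qquad
{\bf C}(n)=\big(S_1(H(\tau_n)),\,S_2(V(\tau_n))\big).
$$

\begin{lemma}\label{walk}
Almost surely $H(\tau_n)+V(\tau_n)=n$ for all $n$, and ${\bf C}$ is a
simple random walk on ${\mathbb C}^2$.
\end{lemma}

\noindent{\bf Proof.}
Let $\ell_k$ be the local time that $W_2$ collects at the level $S_2(k)$
during $I_k=(T_2(k),T_2(k+1)]$. By Theorem \ref{skor} and Proposition
\ref{expo}, the $\ell_k$ are i.i.d.\ exponential with mean 1, and their
sequence is independent of $S_2$. Let $0=k_1<k_2<\ldots$ be the zeros of
the recurrent walk $S_2$, and put
$$
u_0=0,\qquad u_j=\ell_{k_1}+\ldots+\ell_{k_j},\quad j\geq1.
$$
Conditioning on $S_2$ shows that $u_1,u_2,\ldots$ are the points of a
Poisson process $N'$ of rate 1, independent of $S_2$. Since $S_2$ and
$N'$ are functions of $W_2$, the four processes $S_1,S_2,N,N'$ are
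independent. Mark the points of $N$ ``horizontal'' and those of $N'$
``vertical''. By Theorem \ref{poisson}, no two points coincide, and the
marks, read in increasing order, are independent fair coin tosses. They
are also independent of $(S_1,S_2)$.

Now follow the particle through $I_k$. If $S_2(k)\neq0$, then $W_2$ has
no zero in the interior of $I_k$. So $\eta_2(0,\cdot)$ does not grow, and
the only step is the vertical one at the right endpoint. If $k=k_j$, then
the particle is on the axis, and $\eta_2(0,\cdot)$ grows continuously
from $u_{j-1}$ to $u_j$. The particle makes one horizontal step for each
point of $N$ in $(u_{j-1},u_j)$, all of them before the right endpoint of
$I_k$. At that endpoint it makes a vertical step, which we match with the
point $u_j$.

Thus $H$ and $V$ never jump together, which proves the first assertion.
Moreover, the $m$-th step taken from a vertex of the axis is horizontal
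or vertical according to the $m$-th mark.

Finally, fix a path of $n$ steps in ${\mathbb C}^2$ starting at the
origin, and suppose that $m$ of its steps are taken from the axis and $h$
are horizontal. Then ${\bf C}$ follows this path if and only if the first
$m$ marks, the first $h$ steps of $S_1$ and the first $n-h$ steps of
$S_2$ take the values that the path prescribes. This has probability
$2^{-m-n}=4^{-m}2^{-(n-m)}$, in agreement with \eqref{trans}. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{main}.}
All the estimates below hold almost surely. Theorem \ref{lil}, applied to
$T_1$, to $T_2$ and to the points of $N$, gives
\begin{equation}\label{clocks}
V(t)=t+O(r(t)),\qquad N(t)=t+O(r(t)),\qquad T_1(N(t))=t+O(r(t)).
\end{equation}
We have $\eta_2(0,t)\to\infty$, because $u_j\to\infty$, and
$\eta_2(0,t)=O(r(t))$ by Proposition \ref{incr} with $s=0$. Substituting
$\eta_2(0,t)$ for $t$ in the last two relations of \eqref{clocks}, we get
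\begin{equation}\label{hor}
H(t)=O(r(t)),\qquad T_1(H(t))=\eta_2(0,t)+O(t^{1/4}(\log t)^{3/4}).
\end{equation}
Since $H+V$ is locally bounded, $\tau_n\to\infty$, and Lemma \ref{walk}
yields
$$
n=H(\tau_n)+V(\tau_n)=\tau_n+O(r(\tau_n)).
$$
Hence $\tau_n\sim n$ and $\tau_n=n+O(r(n))$. By Proposition \ref{incr},
\begin{equation}\label{shift}
|W_2(\tau_n)-W_2(n)|+|\eta_2(0,\tau_n)-\eta_2(0,n)|
=O(n^{1/4}(\log n)^{3/4}).
\end{equation}
By \eqref{emb} we have $|C_2(n)-W_2(\tau_n)|\leq1$, so \eqref{c2}
follows.

For the first component, $C_1(n)=W_1(\sigma_n)$ with
$\sigma_n=T_1(H(\tau_n))$. By \eqref{hor} and \eqref{shift},
$$
\sigma_n=\eta_2(0,n)+O(n^{1/4}(\log n)^{3/4}).
$$
Both $\sigma_n$ and $\eta_2(0,n)$ are $O(n)$. Proposition \ref{incr},
applied to $W_1$ at these two times, therefore gives \eqref{c1}. $\Box$

\end{document}
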